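\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb,amsmath}
\usepackage[a4paper,top=3.2cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title{Harps, fans and chords in graphs of large treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$t$-clean} if none of its induced subgraphs is $K_t$, $K_{t,t}$, a subdivided $(t\times t)$-wall, or the line graph of a subdivided $(t\times t)$-wall. A class is \emph{special} if, for each $t$, its $t$-clean members have bounded treewidth. Abrishami, Chudnovsky, Hajebi and Spirkl proved that two classes are special: ($ISK_4$, wheel)-free graphs, and graphs in which no cycle has exactly one chord. We strengthen both theorems. Our main result is that every $t$-clean graph of large treewidth has either a hole that is the rim of many wheels with many spokes, or an induced subgraph that we call a \emph{harp}. For a finite set $K$ of integers greater than two, we deduce that the $ISK_4$-free graphs whose wheels all have their number of spokes in $K$ form a special class if and only if $K$ has no even member. We also find the unavoidable induced subgraphs of graphs with large treewidth and no large fan. It follows that, for every $k\geq 1$, the graphs in which no cycle has exactly $k$ chords form a special class. A further consequence is a conjecture of Chudnovsky, Hajebi and Spirkl on graphs with no $k$-clock.
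\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. A \emph{tree decomposition} $(T,\chi)$ of a graph $G$ assigns a \emph{bag} $\chi(\tau)\subseteq V(G)$ to each node $\tau$ of a tree $T$, in such a way that
\begin{enumerate}[(i)]
\item the nodes whose bags contain a given vertex form a non-empty subtree of $T$; and
\item the two ends of each edge lie together in some bag.
\end{enumerate}
The \emph{treewidth} $\tw(G)$ is the least $w$ for which all bags can be chosen to have at most $w+1$ vertices. Robertson and Seymour showed that, as far as subgraphs are concerned, walls are the only reason for large treewidth.

\begin{lemma}[\cite{GMV}]\label{lem:grid}
For every $b$ there exists $f(b)$ such that every graph with no subgraph isomorphic to a subdivision of the $(b\times b)$-wall has treewidth less than $f(b)$.
\end{lemma}

For induced subgraphs no such complete answer is known. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise. A graph is \emph{$t$-clean} if it contains none of $K_t$, $K_{t,t}$, the subdivisions of the $(t\times t)$-wall, and the line graphs of these subdivisions. Following \cite{VI}, we call a hereditary class \emph{special} if for each $t$ its $t$-clean members have bounded treewidth. (Such classes are also called \emph{clean}.) The graphs of Pohoata \cite{Pohoata} and Davies \cite{Davies}, and the layered wheels \cite{simple,ST}, show that the class of all graphs is not special.

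An \emph{$ISK_4$} is an induced subdivision of $K_4$, and a \emph{hole} is an induced cycle of length at least four. A \emph{wheel} is a hole together with a vertex, the \emph{center}, that has at least three neighbors in it. The edges from the center to the hole are the \emph{spokes}, and the wheel is \emph{even} if their number is even. Using the decomposition theorems of \cite{LMT,TV}, Abrishami, Chudnovsky, Hajebi and Spirkl \cite{VI} proved that ($ISK_4$, wheel)-free graphs form a special class, and that so do graphs in which no cycle has exactly one chord. The same is known for graphs in which no vertex outside a hole has two neighbors in it \cite{V}, and Chudnovsky, Hajebi and Spirkl \cite{XIV} later showed that it suffices to forbid two non-adjacent neighbors. In this paper we strengthen all four results.

A \emph{harp} is a graph $H$ whose vertex set has a partition into $\{x\}$, $A$, $B$ and $P_1,\dots,P_n$ such that
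\begin{itemize}
\item $A$ and $B$ are connected, and $\{x\}$, $A$, $B$ are pairwise anticomplete;
\item $P_1,\dots,P_n$ are pairwise anticomplete induced paths, each containing a neighbor of $x$; and
\item each $P_j$ has ends $a_j$ and $b_j$ (possibly equal), where $a_j$ is the unique vertex of $P_j$ with a neighbor in $A$, and $b_j$ is the unique vertex of $P_j$ with a neighbor in $B$.
\end{itemize}
The paths $P_j$ are the \emph{strings} of $H$, and we use this notation for harps throughout. A \emph{$k$-harp} is a harp with $k$ strings in which every two neighbors of $x$ on different strings are at distance at least $k$ in $H\setminus\{x\}$. A hole is \emph{$k$-crowded} if at least $k$ vertices outside it each have at least $k$ neighbors in it. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $k,t\geq1$, every $t$-clean graph of sufficiently large treewidth has a $k$-crowded hole or contains a $k$-harp.
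\end{theorem}

We will see that every $4$-harp contains an $ISK_4$ or an even wheel. This gives the next theorem, in which the case $K=\emptyset$ is the first main result of \cite{VI}.

\begin{theorem}\label{thm:isk4}
For every $k\geq 1$, the class of ($ISK_4$, even wheel)-free graphs with no $k$-crowded hole is special. Moreover, let $K$ be a finite set of integers greater than two. The class of $ISK_4$-free graphs in which the number of spokes of every wheel belongs to $K$ is special if and only if every member of $K$ is odd.
\end{theorem}

For $k\geq2$, a \emph{$k$-clock} is a hole together with a vertex outside it that has two neighbors at distance at least $k$ along the hole. The main theorem of \cite{XIV} is the case $k=2$ of the following statement, and the general case is Conjecture 1.3 of that paper.

\begin{theorem}\label{thm:clock}
For every $k\geq2$, the class of graphs with no $k$-clock is special.
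\end{theorem}

A \emph{$k$-fan} is an induced path together with a vertex outside it that has at least $k$ neighbors in it. An \emph{$(m,l)$-constellation} is a graph consisting of a stable set $Z$ of size $m$ and $l$ pairwise anticomplete induced paths disjoint from $Z$, such that each vertex of $Z$ has a neighbor in each path. An \emph{$n$-array} is an $(n,n)$-constellation in which $Z=\{x_1,\dots,x_n\}$ and each path can be oriented so that all neighbors of $x_i$ strictly precede all neighbors of $x_j$ whenever $i<j$. These are the \emph{aligned} constellations of \cite{XVI}, and they include the Pohoata--Davies graphs. An $n$-array has a $K_{n,n}$ minor, and so has treewidth at least $n$. We show that, in the absence of large fans, arrays complete the list of obstructions to bounded treewidth.

\begin{theorem}\label{thm:fan}
For all $k,n,t\geq1$, every $t$-clean graph of sufficiently large treewidth contains a $k$-fan or an $n$-array.
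\end{theorem}

From this we extend the second main result of \cite{VI} from one chord to any number of chords. These classes have previously been studied for their chromatic number \cite{AB,LLP}.

\begin{theorem}\label{thm:chords}
For every $k\geq1$, the class of graphs in which no cycle has exactly $k$ chords is special.
\end{theorem}

Our proofs use no decomposition theorem for any of these classes. Results of \cite{XVI} reduce the problem to graphs that have many pairwise touching disjoint paths and no large complete bipartite induced minor. We then show that, after passing to a hereditary subclass of unbounded treewidth, every graph has a tree decomposition whose bags are dominated by boundedly many vertices. This step adapts the contraction--uncontraction technique of Korhonen \cite{Korhonen}, which Bonnet, Hodor, Korhonen and Masa\v{r}\'ik \cite{BHKM} applied to star colorings. The harp is found across a suitable bag, with $x$ among the vertices that dominate it. In contrast with \cite{VI}, we do not compute explicit bounds on the treewidth.

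The plan of the paper is the following. Section \ref{sec:dom} contains the reduction to dominated bags, and Section \ref{sec:bundles} studies families of pairwise touching paths. We prove Theorems \ref{thm:main} and \ref{thm:clock} in Section \ref{sec:harps}, Theorem \ref{thm:isk4} in Section \ref{sec:isk4}, and Theorems \ref{thm:fan} and \ref{thm:chords} in Section \ref{sec:fans}.

\subsection{Definitions}
We write $[n]=\{1,\dots,n\}$, and we do not distinguish between a set of vertices and the subgraph it induces. Connected sets are non-empty. From now on all paths are induced, and lengths and distances count edges. We write $N(v)$ for the set of neighbors of $v$, and $N[S]$ for the set of vertices that are in $S$ or have a neighbor in $S$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them; otherwise they \emph{touch}. A \emph{bundle} is a set $\cB$ of pairwise disjoint, pairwise touching paths, and $V(\cB)$ is the union of its members. An \emph{induced minor} of $G$ is obtained by deleting vertices and contracting edges. A \emph{chord} of a cycle is an edge that joins two of its vertices and is not an edge of the cycle. Finally, $R(a,b)$ is the least integer such that every graph on $R(a,b)$ vertices has a stable set of size $a$ or a clique of size $b$.

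\section{Dominated bags and treewidth}\label{sec:dom}

The aim of this section is to reduce our problems to classes with convenient tree decompositions. We start with four known results.

\begin{lemma}[\cite{Korhonen}]\label{lem:korhonen}
For all $\Delta$ and $t$, the $t$-clean graphs of maximum degree at most $\Delta$ have bounded treewidth.
\end{lemma}

A \emph{star coloring} is a proper coloring in which every two color classes induce a disjoint union of stars. A $t$-clean graph has no $K_{r,r}$ subgraph for $r=R(t,t)$, and no induced subdivision of a fixed graph. So $t$-clean graphs have bounded expansion \cite{Dvorak}, and hence bounded star chromatic number \cite{NO}. This combination appears in \cite[Section 4]{BHKM}.

\begin{lemma}[\cite{Dvorak,NO}]\label{lem:starcol}
For every $t$ there exists $q$ such that every $t$-clean graph has a star coloring with $q$ colors.
\end{lemma}

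A constellation is \emph{$d$-ample} if the vertices of its stable set $Z$ are pairwise at distance more than $d+1$ in it. The next lemma is part of \cite[Theorem 2.3]{XVI}.

\begin{lemma}[\cite{XVI}]\label{lem:constellation}
For all $d,l,m,t$ there exists $s$ such that every $t$-clean graph with a $K_{s,s}$ induced minor contains a $d$-ample $(m,l)$-constellation.
\end{lemma}

\begin{lemma}[{\cite{XVI}; see \cite[Theorem 1.2]{simple}}]\label{lem:linear}
For all $n,s,t$, every $t$-clean graph of sufficiently large treewidth has a $K_{s,s}$ induced minor or a bundle of size $n$.
\end{lemma}

A tree decomposition $(T,\chi)$ of $G$ is \emph{$w$-dominated} if for each node $\tau$ there is a set $S_\tau\subseteq V(G)$ with $|S_\tau|\leq w$ and $\chi(\tau)\subseteq N[S_\tau]$. Gartland and Lokshtanov conjectured that all graphs excluding a planar induced minor have balanced separators dominated by boundedly many vertices (see \cite{BHKM}). We need a property of this kind only in some subclass of unbounded treewidth, and this is much easier to obtain. The sparsification in the proof below is that of \cite{BHKM,Korhonen}. The additional observation is that when it fails to keep the treewidth large, it yields the decomposition we want.

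\begin{lemma}\label{lem:dominated}
Let $\cC$ be a hereditary class of $t$-clean graphs with unbounded treewidth. There exist $w$ and a hereditary class $\cG\subseteq\cC$ with unbounded treewidth such that every graph in $\cG$ has a $w$-dominated tree decomposition.
\end{lemma}

\begin{proof}
Let $q$ be as in Lemma \ref{lem:starcol}. For a set $E$ of pairs from $[q]$, let $\cC_E$ consist of the graphs in $\cC$ that have a star coloring $(V_1,\dots,V_q)$ in which $V_i\cup V_j$ has maximum degree at most three for all $\{i,j\}\in E$. Each $\cC_E$ is hereditary, and $\cC_\emptyset=\cC$. Choose $E$ maximal such that $\cG=\cC_E$ has unbounded treewidth. By Lemma \ref{lem:korhonen}, some pair $e=\{i,j\}$ is not in $E$. The class $\cC_{E\cup\{e\}}$ has bounded treewidth, so for some $b$ none of its members has the $(b\times b)$-wall as a minor. Let $w=f(b)$ be as in Lemma \ref{lem:grid}.

Let $G\in\cG$, with a coloring that witnesses this. Partition $V(G)$ into \emph{parts}, namely the components of $V_i\cup V_j$ and the single vertices of the other colors. Each part is a star, and we fix a center for it. Let $G^*$ be obtained from $G$ by contracting every part to a vertex.

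Suppose that $G^*$ has a subgraph $W$ that is a subdivision of the $(b\times b)$-wall. For each edge of $W$, choose an edge of $G$ between the two corresponding parts. Let $G'$ be induced by the ends of the chosen edges and the centers of the parts in $V(W)$. Since $W$ has maximum degree at most three, each of these parts retains its center and at most three other vertices. Thus $G'\in\cC_{E\cup\{e\}}$ and $W$ is a minor of $G'$, a contradiction.

Hence $G^*$ has a tree decomposition with bags of size at most $w$. Replacing each vertex of $G^*$ by the corresponding part gives a $w$-dominated tree decomposition of $G$.
\end{proof}

We call a hereditary class $\cG$ \emph{admissible} if there are integers $s,t,w\geq 2$ such that
\begin{itemize}
\item every graph in $\cG$ is $K_t$-free and has no $K_{s,s}$ induced minor;
\item every graph in $\cG$ has a $w$-dominated tree decomposition; and
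\item the graphs in $\cG$ have arbitrarily large bundles.
\end{itemize}
The outcome of this section can now be stated.

\begin{theorem}\label{thm:reduction}
Let $\cC$ be a hereditary class of $t$-clean graphs with unbounded treewidth. If for some $d,l,m$ there is no $d$-ample $(m,l)$-constellation in $\cC$, then $\cC$ has an admissible subclass.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:constellation}, for some $s$ no graph in $\cC$ has a $K_{s,s}$ induced minor. The subclass given by Lemma \ref{lem:dominated} has arbitrarily large bundles by Lemma \ref{lem:linear}, and so is admissible.
\end{proof}

\section{Bundles in admissible classes}\label{sec:bundles}

Throughout this section, $\cG$ is an admissible class with constants $s,t,w$, and all sets of vertices and all bundles are taken in graphs from $\cG$. Thresholds implied by the word ``large'' may depend on $s,t,w$ and on the constants in the statement at hand, but never on the graph. We put $\rho=R(s,t)$, so that any $\rho$ vertices include a stable set of size $s$. The absence of a $K_{s,s}$ induced minor is used in the following form.
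\begin{itemize}
\item[$(*)$] \emph{If $Z$ is a stable set of size $s$, then there are no $s$ pairwise anticomplete connected sets that are disjoint from $Z$ and each contain a neighbor of every vertex of $Z$.}
\end{itemize}

First, we use dominated bags to find vertices with neighbors in many of a given family of touching sets.

\begin{lemma}\label{lem:heavy}
For all $m,n,r$, the following holds for large $N$. Let $X_1,\dots,X_N$ be pairwise touching connected sets, with no vertex in more than $r$ of them. Then there are a stable set $Z$ of size $m$ and $n$ indices $j$ for which $X_j$ is disjoint from $Z$ and contains a neighbor of every vertex of $Z$.
\end{lemma}

\begin{proof}
Take a $w$-dominated tree decomposition of the graph induced by $X_1\cup\dots\cup X_N$. The nodes whose bags meet $X_j$ form a subtree, and these subtrees pairwise intersect. By the Helly property, some bag meets every $X_j$. So there is $z\in X_1\cup\dots\cup X_N$ such that $N[\{z\}]$ meets at least $N/w$ of the sets. We keep the sets that contain a neighbor of $z$ but not $z$ itself; there are at least $N/w-r$ of them.

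Perform this step $R(m,t)$ times, each time with the sets kept so far. If $N$ is large, at least $n$ sets remain. The chosen vertices are distinct, because each lies in a set that avoids the earlier ones. Hence $m$ of them form a stable set.
\end{proof}

For $c\geq2$, a family $(X_j)$ of sets is \emph{$c$-thin} if there are no $c$ indices whose sets pairwise touch. Note that the empty set touches nothing.

\begin{lemma}\label{lem:union}
For all $c,n,r$, the following holds for large $N$. For $j\in[N]$, let $X_j=X_j^1\cup\dots\cup X_j^r$ be connected, where each $X_j^\alpha$ is connected or empty. If $(X_j^\alpha:j\in[N])$ is $c$-thin for each $\alpha\in[r]$, then $n$ of the sets $X_j$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
After $r$ applications of Ramsey's theorem, we may assume that for each $\alpha$ the sets $X_j^\alpha$ are pairwise anticomplete. Then no vertex is in more than $r$ of the sets $X_j$. If the conclusion fails, one more application lets us assume that the $X_j$ pairwise touch.

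Lemma \ref{lem:heavy} gives a stable set $Z$ of size $rs$ and $sr\binom{rs}{s}$ indices $j$ for which $X_j$ avoids $Z$ and contains a neighbor of each of its vertices. For each such $j$, there are $\alpha\in[r]$ and $s$ vertices of $Z$ that all have neighbors in $X_j^\alpha$. Some $s$ indices share the same $\alpha$ and the same $s$ vertices, contrary to $(*)$.
\end{proof}

Next, we cut a bundle into many bundles. A \emph{$p$-split} of a bundle $\cB$ consists of distinct members $Q_1,\dots,Q_p$ of $\cB$ and subpaths $Q_j^\alpha$ of $Q_j$ for $j,\alpha\in[p]$, called \emph{pieces}, such that
\begin{itemize}
\item for each $j$, the pieces $Q_j^1,\dots,Q_j^p$ are pairwise anticomplete; and
\item for each $\alpha$, the pieces $Q_1^\alpha,\dots,Q_p^\alpha$ form a bundle.
\end{itemize}

\begin{lemma}\label{lem:split}
For every $p$, every large bundle has a $p$-split.
\end{lemma}

\begin{proof}
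Let $m=3sp$. By Lemma \ref{lem:heavy}, we may assume that there is a stable set $Z$ of size $m$, disjoint from the bundle, each vertex of which has a neighbor in each member. By $(*)$, fewer than $\rho\binom{m}{s}$ vertices have $s$ or more neighbors in $Z$. Discard the members that contain such a vertex.

Orient each remaining member $Q$, and let $f_Q(z)$ be the first neighbor of $z\in Z$ on $Q$. By the pigeonhole principle, we may assume that there is an enumeration $z_1,\dots,z_m$ of $Z$ such that $f_Q(z_1),\dots,f_Q(z_m)$ occur in this order, with repetitions allowed, on every $Q$. For $\alpha\in[p]$, let
\[Z^\alpha=\{z_i: 3s(\alpha-1)<i\leq 3s(\alpha-1)+s\},\]
and let $Q^\alpha$ be the minimal subpath of $Q$ containing $f_Q(Z^\alpha)$. There are $2s$ terms of the enumeration between $Z^\alpha$ and $Z^{\alpha+1}$. Since $f_Q$ takes no value $s$ times, it takes at least three values on these terms. Therefore $Q^1,\dots,Q^p$ are pairwise anticomplete.

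For fixed $\alpha$, no $s$ of the paths $Q^\alpha$ are pairwise anticomplete, by $(*)$ applied to $Z^\alpha$. Applying Ramsey's theorem once for each $\alpha$, we obtain $p$ members that form a $p$-split.
\end{proof}

For $c\geq2$, a bundle $\cB$ is \emph{$c$-tame} if for every $y\in V(\cB)$ one can choose at most $c$ subpaths in each member that does not contain $y$, called \emph{$y$-covers}, such that
\begin{itemize}
\item every neighbor of $y$ in such a member lies in a $y$-cover; and
\item no $c$ of the $y$-covers, taken from distinct members, pairwise touch.
\end{itemize}
We finish the section with the only step that uses the absence of crowded holes. Families of holes through a common vertex play a similar part in the ``kaleidoscopes'' of \cite{XI}.

\begin{lemma}\label{lem:tame}
Suppose that no graph in $\cG$ has a $k$-crowded hole. Then for some $c$ there are arbitrarily large $c$-tame bundles.
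\end{lemma}

\begin{proof}
We may assume that $k\geq3$. Suppose that for every $c\geq 2$ there is $h(c)\geq 2$ such that no bundle of size at least $h(c)$ is $c$-tame. Let $n_0=2k\cdot h(\max(k,t))$.

\medskip\noindent
(1) \emph{A bundle in which every member is contained in a hole has fewer than $n_0$ members.}
\medskip

Let $\cB$ be such a bundle. For each $Q\in\cB$, fewer than $k$ vertices have $k$ or more neighbors in $Q$. Draw an arc from $Q$ to every other member containing such a vertex. The resulting digraph has out-degrees less than $k$, so it has a stable set $\cB'$ of size at least $|\cB|/(2k)$. For $y\in V(\cB')$, take each neighbor of $y$ in the other members of $\cB'$ as a one-vertex $y$-cover. As there is no clique of size $t$, this shows that $\cB'$ is $\max(k,t)$-tame, and (1) follows.

\medskip\noindent
(2) \emph{If $\cB$ is a bundle of size at least $h(c)$, then there are $y\in V(\cB)$ and a bundle $\cB'$ of size $c$ whose members are subpaths of distinct members of $\cB$, avoid $y$, and have both ends adjacent to $y$.}
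\medskip

Choose $y$ for which the condition in the definition of $c$-tame fails. In each member that contains a neighbor of $y$ but not $y$ itself, take the minimal subpath containing all neighbors of $y$ in that member. By the choice of $y$, some $c$ of these subpaths pairwise touch. This proves (2).
\medskip

Let $p=\rho sn_0+1$. Starting from a large enough bundle $\cB_0$, apply (2) $\rho$ times. We obtain bundles $\cB_1,\dots,\cB_\rho$ and vertices $y_i\in V(\cB_{i-1})\setminus V(\cB_i)$, and by Lemma \ref{lem:split} we can arrange that $\cB_\rho$ has a $p$-split. The vertices $y_1,\dots,y_\rho$ are distinct and lie outside $V(\cB_\rho)$.

Fix $i\in[\rho]$. Each piece $Q_j^\alpha$ is a subpath of a member of $\cB_i$, and the ends of that member are adjacent to $y_i$. If the piece contains no neighbor of $y_i$, we extend it in both directions to the nearest neighbors of $y_i$ and add $y_i$, obtaining a hole. So by (1), for each $\alpha$, fewer than $n_0$ of the pieces $Q_1^\alpha,\dots,Q_p^\alpha$ contain no neighbor of $y_i$. By the choice of $p$, there is $j$ such that each of $Q_j^1,\dots,Q_j^s$ contains a neighbor of each of $y_1,\dots,y_\rho$. Some $s$ of these vertices form a stable set, contrary to $(*)$.
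\end{proof}

\section{Harps and crowded holes}\label{sec:harps}

Here we prove Theorem \ref{thm:main}. The conventions of Section \ref{sec:bundles} remain in force up to Theorem \ref{thm:harps}.

A \emph{frame} consists of a set $S$ of at most $w$ vertices and pairwise disjoint paths $(F_j:j\in J)$ that avoid $S$, where $F_j$ is the concatenation of three non-empty disjoint subpaths $A_j,C_j,B_j$ in this order. Writing $A=\bigcup_jA_j$ and $B=\bigcup_jB_j$, we require that
\begin{enumerate}[(F1)]
\item $\{A_j:j\in J\}$ and $\{B_j:j\in J\}$ are bundles, and the paths $C_j$ are pairwise anticomplete;
\item $S$ is anticomplete to $A\cup B$; and
\item every connected subset of $\bigcup_jF_j$ that meets both $A$ and $B$ contains a neighbor of a vertex of $S$.
\end{enumerate}
The \emph{size} of the frame is $|J|$. Restricting a frame to a non-empty subset of $J$ gives a frame.

\begin{lemma}\label{lem:frame}
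For all $c$ and $n$, every graph in $\cG$ with a large $c$-tame bundle has a frame of size $n$.
\end{lemma}

\begin{proof}
Let $p>18cw$ be large in terms of $c$ and $n$. Let $\cB$ be a $c$-tame bundle large enough to have a $p$-split, and fix one, with members $Q_j$ and pieces $Q_j^\alpha$. Let $G$ be the graph induced by $V(\cB)$, and let $(T,\chi)$ be a $w$-dominated tree decomposition of $G$, with sets $S_\tau$. For $y\in V(G)$, fix the $y$-covers, and let $W_y$ be the union of the $y$-covers and of the member of $\cB$ containing $y$. For $\tau\in V(T)$, let $W_\tau=\bigcup_{y\in S_\tau}W_y$. Then
\[\chi(\tau)\subseteq N[S_\tau]\subseteq W_\tau.\]

We count the pieces that meet $W_y$. At most $p$ lie in the member containing $y$. A $y$-cover meets at most two pieces that it does not contain, which accounts for at most $2cp$ pieces. By tameness, for each $\alpha$ at most $c-1$ of $Q_1^\alpha,\dots,Q_p^\alpha$ are contained in $y$-covers. So $W_y$ meets at most $3cp$ pieces, and $W_\tau$ meets at most $3cwp$.

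Call $\alpha\in[p]$ \emph{free at $\tau$} if $W_\tau$ meets fewer than $p/3$ of $Q_1^\alpha,\dots,Q_p^\alpha$. At most $9cw$ indices are not free at $\tau$. If $\alpha$ is free at $\tau$, then the pieces $Q_j^\alpha$ that avoid $W_\tau$ pairwise touch, so they lie in a single component of $G\setminus\chi(\tau)$. Denote it by $D_\tau(\alpha)$.

\medskip\noindent
(1) \emph{There are a node $\tau$ and indices $\alpha,\beta$ free at $\tau$ with $D_\tau(\alpha)\neq D_\tau(\beta)$.}
\medskip

Suppose instead that for each $\tau$ all free indices give the same component $D_\tau$. The nodes whose bags meet $D_\tau$ lie in one component of $T\setminus\{\tau\}$; let $\tau$ point to its neighbor in that component. As $T$ has fewer edges than nodes, two adjacent nodes $\sigma,\tau$ point to each other, and then $D_\sigma\cap D_\tau=\emptyset$. But $p>18cw$, so some $\alpha$ is free at both nodes, and some piece $Q_j^\alpha$ avoids $W_\sigma\cup W_\tau$. This piece lies in $D_\sigma\cap D_\tau$, a contradiction. This proves (1).
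\medskip

Fix $\tau,\alpha,\beta$ as in (1), and let $S=S_\tau$. Let $J$ be the set of all $j$ for which both $Q_j^\alpha$ and $Q_j^\beta$ avoid $W_\tau$, so $|J|>p/3$. For $j\in J$, the path $Q_j$ is disjoint from $S$, and $Q_j\setminus W_\tau$ has at most $cw+1$ components. List these components in order along $Q_j$, from the one containing $Q_j^\alpha$ to the one containing $Q_j^\beta$, as $\Gamma_j^1,\dots,\Gamma_j^g$. By the pigeonhole principle and Ramsey's theorem, we may shrink $J$, keeping it large, so that $g$ does not depend on $j$ and, for each $i\in[g]$, the paths $\Gamma_j^i$ $(j\in J)$ either form a bundle or are pairwise anticomplete. In the first case we call $i$ \emph{rich}.

If $i$ is rich, then $\bigcup_{j\in J}\Gamma_j^i$ lies in one component of $G\setminus\chi(\tau)$. The indices $1$ and $g$ are rich, and their components are $D_\tau(\alpha)$ and $D_\tau(\beta)$. Hence there are rich indices $i<i'$ with different components and with no rich index between them. Let $A_j=\Gamma_j^i$ and $B_j=\Gamma_j^{i'}$, and let $C_j$ be the subpath of $Q_j$ strictly between $A_j$ and $B_j$.

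For $y\in S$, a $y$-cover that meets $C_j$ is contained in $C_j$, as it avoids $A_j\cup B_j$. So $C_j$ is the union of these covers and of the paths $\Gamma_j^h$ with $i<h<i'$. For each such $h$, the family $(\Gamma_j^h:j\in J)$ is $c$-thin, since $h$ is not rich. For $y\in S$, number the $y$-covers in each $C_j$ from $1$ to $c$, adding empty sets if needed. By tameness, those with a given number form a $c$-thin family. Thus Lemma \ref{lem:union} applies with $r=2cw$, and we may restrict $J$ to $n$ indices for which the paths $C_j$ are pairwise anticomplete.

Now (F1) holds, and (F2) holds because $A\cup B$ avoids $W_\tau$. A connected set that meets both $A$ and $B$ must meet $\chi(\tau)\subseteq N[S]$. Since the paths $Q_j$ with $j\in J$ avoid $S$, this gives (F3).
\end{proof}

An \emph{$m$-spider} in a frame consists of a vertex $z\in\bigcup_jF_j$, a set $J'\subseteq J$ of size $m$, and pairwise anticomplete connected subsets $(Y_j:j\in J')$ of $(\bigcup_jF_j)\setminus\{z\}$, such that $Y_j$ contains a neighbor of $z$ and a vertex of $C_j$. An \emph{$m$-spider} in a harp $H$ is defined in the same way, with $H\setminus\{x\}$ in place of $\bigcup_jF_j$ and the string $P_j$ in place of $C_j$.

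\begin{theorem}\label{thm:harps}
Let $\cG$ be an admissible class in which no graph has a $k$-crowded hole. Then for some $m$, the class $\cG$ includes harps with arbitrarily many strings and no $m$-spider.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:tame} and \ref{lem:frame}, there are arbitrarily large frames. We claim that for some $m$ there are arbitrarily large frames with no $m$-spider.

Suppose not. Then for every $m$, every large enough frame has an $(m+1)$-spider. Dropping one index, we obtain an $m$-spider with $z\notin F_j$ for all $j\in J'$. Start with a large enough frame, find such a spider, restrict the frame to $J'$, and repeat, $\rho$ times in all. This gives distinct vertices $z_1,\dots,z_\rho$, a set $J^*$ of indices that is as large as we wish, and sets $Y_j^i$ $(j\in J^*)$ from the $i$th spider. For $j\in J^*$, the set
\[X_j=C_j\cup Y_j^1\cup\dots\cup Y_j^\rho\]
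is connected and contains a neighbor of every $z_i$. Each $z_i$ lies in at most $\rho+1$ of the sets $X_j$, and we discard those sets. By Lemma \ref{lem:union}, some $s$ of the remaining sets are pairwise anticomplete. As $s$ of the vertices $z_i$ form a stable set, this contradicts $(*)$ and proves the claim.

Now take a frame of size at least $nw$ with no $m$-spider. The sets $A$ and $B$ are connected by (F1), and anticomplete by (F2) and (F3). Let $P_j$ be a minimal subpath of $C_j$ that contains a vertex with a neighbor in $A$ and a vertex with a neighbor in $B$. By minimality, its ends can be named $a_j,b_j$ as in the definition of a harp. The set $A\cup P_j\cup B$ is connected, so by (F2) and (F3) some vertex of $S$ has a neighbor in $P_j$. Hence some $x\in S$ has neighbors in $n$ of these paths. Together with $x$, $A$ and $B$, they induce a harp with $n$ strings. An $m$-spider in this harp would be an $m$-spider in the frame, so there is none.
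\end{proof}

We are ready for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC$ be the hereditary class of $t$-clean graphs with no $k$-crowded hole and no $k$-harp, and suppose that it has unbounded treewidth.

First, we show that every $k$-ample $(3,3k)$-constellation contains a $k$-harp. In each of its paths, take a minimal subpath containing a neighbor of all three vertices of $Z$. No vertex has two neighbors in $Z$, so the ends of this subpath are the unique neighbors in it of two distinct vertices of $Z$. For $k$ of the subpaths these are the same two vertices, say $a$ and $b$. We obtain a harp with $A=\{a\}$ and $B=\{b\}$, in which $x$ is the third vertex of $Z$. A path that avoids $x$ and joins different strings passes through $a$ or $b$, and these are at distance more than $k+1$ from $x$. So this is a $k$-harp.

By Theorem \ref{thm:reduction}, $\cC$ has an admissible subclass. By Theorem \ref{thm:harps}, for some $m$ this subclass includes harps $H$ with arbitrarily many strings and no $m$-spider. Call two strings \emph{close} if their distance in $H\setminus\{x\}$ is less than $k$. We claim that the number of strings close to a given string $P_1$ is bounded independently of $H$.

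Suppose that this number is large. A path in $H\setminus\{x\}$ can leave $P_1$ only at $a_1$ or $b_1$. So some $v\in\{a_1,b_1\}$ is at distance less than $k$ from many strings. In each of them, mark one vertex at distance less than $k$ from $v$. Take a breadth-first search tree of $H\setminus\{x\}$ rooted at $v$, and consider its minimal subtree containing $v$ and the marked vertices. This subtree has many vertices and depth less than $k$, so it has a vertex $z$ with many children. From each child, follow the subtree down to a marked vertex. We obtain many pairwise disjoint paths, each with fewer than $k$ vertices, that start in $N(z)$ and end in distinct strings. Any family of distinct single vertices is $t$-thin, so by Lemma \ref{lem:union} some $m$ of these paths are pairwise anticomplete. They form an $m$-spider with $z$, a contradiction.

By the claim, if $H$ has enough strings then we can choose $k$ of them, no two close. Deleting the other strings leaves a $k$-harp, contrary to the definition of $\cC$.
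\end{proof}

Any two strings $P_i,P_j$ of a harp lie in a hole that avoids $x$ and the other strings. To see this, join $a_i$ to $a_j$ by a path with interior in $A$, and $b_i$ to $b_j$ by a path with interior in $B$.

\begin{proof}[Proof of Theorem \ref{thm:clock}]
By the preceding remark, a $2k$-harp contains a $k$-clock. Among any $2k$ vertices of a hole, two are at distance at least $k$ along it, so a $2k$-crowded hole also gives a $k$-clock. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{($ISK_4$, even wheel)-free graphs}\label{sec:isk4}

We now deduce Theorem \ref{thm:isk4} from Theorem \ref{thm:main}. We need a standard description of the minimal ways to connect three vertices.

\begin{lemma}[{see \cite[Lemma 4.1]{XIV}}]\label{lem:three}
Let $x_1,x_2,x_3$ be pairwise non-adjacent, and let $D$ be a minimal connected set that avoids them and contains a neighbor of each. Then $F=D\cup\{x_1,x_2,x_3\}$ is one of the following:
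\begin{enumerate}[\rm (a)]
\item a subdivision of $K_{1,3}$ with leaves $x_1,x_2,x_3$;
\item a triangle with three disjoint paths, possibly of length zero, from its vertices to $x_1,x_2,x_3$, and no other edges; or
\item a path from $x_i$ to $x_j$ with interior $D$, together with $x_l$, where $\{i,j,l\}=\{1,2,3\}$ and $x_l$ has two non-adjacent neighbors in $D$.
\end{enumerate}
\end{lemma}

In case (c) we call $x_l$ the \emph{middle vertex}. Using the first and last neighbors of $x_l$ in $D$, we obtain a path $F_i$ from $x_l$ to $x_i$ and a path $F_j$ from $x_l$ to $x_j$ whose union is an induced path. In particular, $x_j$ is anticomplete to $F_i$, and $x_i$ is anticomplete to $F_j$.

\begin{lemma}\label{lem:4harp}
Every $4$-harp contains an $ISK_4$ or an even wheel.
\end{lemma}

\begin{proof}
Suppose that $H$ is a $4$-harp containing neither, and let $c_j=|N(x)\cap P_j|$. For $i\neq j$, the vertex $x$ has exactly $c_i+c_j$ neighbors in some hole. So if $c_i$ and $c_j$ have the same parity, then $c_i=c_j=1$. It follows that at most one $c_j$ is even, and we may assume that $x$ has a unique neighbor $x_j$ in $P_j$ for $j=1,2,3$.

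For $j=1,2,3$, add to $A$ the vertices of $P_j$ that precede $x_j$ (going from $a_j$ to $b_j$), and add to $B$ those that follow $x_j$. The two resulting sets are connected, anticomplete to each other and to $x$, and each contains a neighbor of each of $x_1,x_2,x_3$. Apply Lemma \ref{lem:three} within each of them, obtaining graphs $F$ and $F'$. Neither has type (b), since adding $x$ would give an $ISK_4$.

Suppose that both have type (a). Then $F\cup F'\cup\{x\}$ is a subdivision of $K_{3,3}$. At least one edge is subdivided, as $x_1$ and $x_2$ are at distance at least four in $H\setminus\{x\}$. Deleting the interior of that subdivided edge leaves an $ISK_4$.

So we may assume that $F$ has type (c), with middle vertex $x_3$. If $F'$ has type (a), then $F_1\cup F'\cup\{x\}$ is an $ISK_4$ whose vertices of degree three are $x$, $x_1$, $x_3$ and the center of $F'$. Hence $F'$ has type (c). If its middle vertex is $x_1$, then $F_1\cup F_2\cup F'_2$ is a hole in which $x$ has exactly three neighbors, which gives an $ISK_4$. The case of $x_2$ is symmetric.

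Therefore $x_3$ is the middle vertex of both. Let $P=F\setminus\{x_3\}$ and $P'=F'\setminus\{x_3\}$, and let $d,d'\geq2$ be the numbers of neighbors of $x_3$ in $P$ and $P'$. Then $x_3$ has $d+1$, $d'+1$ and $d+d'$ neighbors in the holes $P\cup\{x\}$, $P'\cup\{x\}$ and $P\cup P'$, respectively. These three numbers are at least three and have an even sum. So one of the three wheels is even, a contradiction.
\end{proof}

Next, a variant of the Pohoata--Davies graphs \cite{Davies,Pohoata} shows that no even number of spokes can be permitted.

\begin{lemma}\label{lem:example}
For all $c,n\geq2$, there is an $ISK_4$-free graph of girth at least five and treewidth at least $n$ in which every wheel has exactly $2c$ spokes.
\end{lemma}

\begin{proof}
Let $G$ be the $n$-array in which each path has $3cn$ vertices, and $x_i$ is adjacent to the vertices in positions $3h$, for $(i-1)c<h\leq ic$, of every path. Then $G$ has girth at least five and treewidth at least $n$. If $a<i<b$, then every path of $G$ from $x_a$ to $x_b$ contains the first neighbor of $x_i$ on one of the $n$ paths, and also the last neighbor of $x_i$ on one of them. Since $c\geq2$, it contains at least two neighbors of $x_i$.

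Suppose that $M$ is an $ISK_4$ in $G$. If $M$ contains $x_a,x_i,x_b$ with $a<i<b$, then two internally disjoint paths of $M$ from $x_a$ to $x_b$ give $x_i$ at least four neighbors in $M$, which is impossible. So $M$ lies in the graph induced by the $n$ paths and two vertices $x_a,x_b$ with $a<b$. Each path, together with $x_a$, $x_b$ and a new edge $x_ax_b$, forms an outerplanar graph. Gluing these graphs along $x_ax_b$ gives a graph of treewidth at most two. This contradicts $\tw(M)=3$, so $G$ is $ISK_4$-free.

Now consider a wheel with hole $C$. It is not an $ISK_4$, so its center has degree at least four and is some $x_i$. The hole $C$ meets $\{x_1,\dots,x_n\}$, and these vertices cut it into arcs. An arc containing a neighbor of $x_i$ has ends $x_a,x_b$ with $a<i<b$, and contains exactly $c$ neighbors of $x_i$. As $C$ is induced, it has no vertex $x_h$ with $a<h<b$. So all such arcs have the same ends, and there are at most two of them. Both routes from $x_a$ to $x_b$ along $C$ contain a neighbor of $x_i$, so there are exactly two, and the wheel has $2c$ spokes.
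\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isk4}]
For the first statement we may assume that $k\geq4$. Then every $k$-harp contains a $4$-harp, and we apply Theorem \ref{thm:main} and Lemma \ref{lem:4harp}.

If all members of $K$ are odd, then the second class is contained in the first whenever $k\geq4$ exceeds every member of $K$, and so it is special. If $2c\in K$, then the second class includes the graphs of Lemma \ref{lem:example}. For large $t$, every subdivision of the $(t\times t)$-wall contains an $ISK_4$ and its line graph contains a triangle. So these graphs are all $t$-clean for one fixed $t$, and the class is not special.
\end{proof}

\section{Fans and cycles with $k$ chords}\label{sec:fans}

In this last section we prove Theorems \ref{thm:fan} and \ref{thm:chords}. We begin with constellations.

\begin{lemma}\label{lem:array}
For all $k,n$ there exist $m,l$ such that every $1$-ample $(m,l)$-constellation contains a $k$-fan or an $n$-array.
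\end{lemma}

\begin{proof}
Let $m_1=n$ and $m_r=n(m_{r-1}+1)$ for $r\geq2$. Let $L$ be an oriented path, and let $Z$ be a set of $m_r$ vertices outside $L$, each with between $1$ and $r$ neighbors in $L$, and no two with a common neighbor in $L$. We claim that there are a subpath $L'$ and vertices $x_1,\dots,x_n\in Z$, each with a neighbor in $L'$, such that on $L'$ the neighbors of $x_i$ strictly precede those of $x_j$ for $i<j$.

This is clear for $r=1$. For $r\geq2$, assign to each vertex of $Z$ the minimal subpath of $L$ containing its neighbors. Since interval graphs are perfect, either $n$ of these subpaths are pairwise disjoint, and we are done, or $m_{r-1}+1$ of them share a vertex $v$. In the second case, at least $m_{r-1}$ of the corresponding vertices are non-adjacent to $v$, and so have neighbors on both sides of $v$. The claim follows by induction, applied to the part of $L$ before $v$.

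Let $m=m_k$ and $l=nm^n$. If there is no $k$-fan, the claim applies to each path of the constellation. Some $n$ paths give the same sequence $x_1,\dots,x_n$, and their subpaths form an $n$-array with it.
\end{proof}

To find fans in harps, we use the theorem on ``connectifiers'' from \cite[Section 5]{VII}, which we state for $K_t$-free graphs. A \emph{caterpillar} is a tree of maximum degree three whose vertices of degree three lie on one path. A vertex is \emph{simplicial} if its neighbors form a clique.

\begin{lemma}[\cite{VII}]\label{lem:connectifier}
For all $t$ and $\eta\geq\max(t,4)$ there exists $\mu$ with the following property. Let $G$ be connected and $K_t$-free, and let $Y\subseteq V(G)$ with $|Y|\geq\mu$. Then $G$ has an induced subgraph $M$ with $|M\cap Y|=\eta$ such that one of the following holds:
\begin{itemize}
\item $M$ is a subdivided star, and $M\cap Y$ consists of its leaves and possibly its center;
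\item $M$ is a path; or
\item $M$ is a caterpillar or the line graph of a caterpillar, and $M\cap Y$ is the set of simplicial vertices of $M$.
\end{itemize}
\end{lemma}

In the last two cases, enumerate $M\cap Y$ as $y_1,\dots,y_\eta$ in the natural order. For a path, this is the order along it. For a caterpillar, take a maximal path through all vertices of degree three, and order the leaves by where they attach to it, with its two ends first and last. For a line graph, order the pendant edges in the same way. For $u\leq v$, let $M[u,v]$ be the unique path in $M$ from $y_u$ to $y_v$. In each case,
\begin{equation}\label{eq:order}
M[u,v]\text{ is anticomplete to }M[u',v']\text{ whenever }v+2\leq u'.\tag{$\dagger$}
\end{equation}
This property is preserved when the order is reversed.

\begin{lemma}\label{lem:harpfan}
For all $k,m,t$, every $K_t$-free harp with sufficiently many strings has a $k$-fan or an $m$-spider.
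\end{lemma}

\begin{proof}
Suppose that a harp with many strings has neither. Choose a large set $J$ of indices such that $x$ is adjacent to all or none of the $a_j$ with $j\in J$, and to all or none of the $b_j$ with $j\in J$. Let $A'=A\cup(\{a_j:j\in J\}\setminus N(x))$ and $B'=B\cup(\{b_j:j\in J\}\setminus N(x))$. Recall that $P_j$ contains a neighbor of $x$. So if $a_j\in A'$ or $b_j\in B'$, then $a_j\neq b_j$, and if both hold, then $a_j$ and $b_j$ are non-adjacent. It follows that $A'$ is anticomplete to $B'$.

Apply Lemma \ref{lem:connectifier} to $Y=\{a_j:j\in J\}$ in the graph $A\cup Y$, with a large value of $\eta>\max(k,m)$, and let $M$ be the result. The first outcome would give an $m$-spider. If $M$ is a path, then $x$ is adjacent to none of $Y$, since there is no $k$-fan, and so $M\subseteq A'$. In the third outcome, no vertex of $Y$ is an interior vertex of a path in $M$, since it is simplicial. In either case, every path $M[u,v]$ has its interior in $A'$.

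Now apply Lemma \ref{lem:connectifier} to $Y'=\{b_j:a_j\in M\cap Y\}$ in the graph $B\cup Y'$, with a value of $\eta$ greater than $\max(4k^2,m,t)$. In the same way, we obtain a graph $M'$ satisfying \eqref{eq:order} in which every path $M'[u,v]$ has its interior in $B'$.

The indices $j$ with $b_j\in M'\cap Y'$ are ordered in one way by $M$ and in another by $M'$. By the Erd\H{o}s--Szekeres theorem, after possibly reversing the second order, the two orders agree on $2k$ indices. Keep every second one, and rename these as $1,\dots,k$ in order. For odd $i<k$, let $T_i$ be the path in $M$ from $a_i$ to $a_{i+1}$. For even $i<k$, let $T_i$ be the path in $M'$ from $b_i$ to $b_{i+1}$. We claim that
\[P_1\cup T_1\cup P_2\cup\dots\cup T_{k-1}\cup P_k\]
is an induced path. The interiors of distinct $T_i$ and $T_{i'}$ are anticomplete: by \eqref{eq:order} if $i$ and $i'$ have the same parity, and because $A'$ is anticomplete to $B'$ otherwise. Let $i$ be odd and $j\in[k]$. A vertex of $A'\setminus\{a_j\}$ is not in $P_j$ and has no neighbor in $P_j\setminus\{a_j\}$. Moreover, $a_j$ is an end of $T_i$ if $j\in\{i,i+1\}$, and is anticomplete to $T_i$ by \eqref{eq:order} otherwise. The case of even $i$ is symmetric, and the claim follows. The vertex $x$ has at least $k$ neighbors in this path, a contradiction.
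\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fan}]
Suppose that the class of $t$-clean graphs with no $k$-fan and no $n$-array has unbounded treewidth. By Lemma \ref{lem:array} and Theorem \ref{thm:reduction}, it has an admissible subclass $\cG$. A graph with no $k$-fan has no $(k+1)$-crowded hole. So by Theorem \ref{thm:harps}, for some $m$ the class $\cG$ includes harps with arbitrarily many strings and no $m$-spider. This contradicts Lemma \ref{lem:harpfan}.
\end{proof}

It remains to count chords.

\begin{proof}[Proof of Theorem \ref{thm:chords}]
By Theorem \ref{thm:fan}, it suffices to find a cycle with exactly $k$ chords in every $(k+2)$-fan and in every $(k+2)$-array. In a fan, take a minimal subpath containing $k+2$ neighbors of the additional vertex. Together with that vertex it forms such a cycle.

Consider an array with stable set $x_0,\dots,x_{k+1}$, in order, and oriented paths $L_0,\dots,L_{k+1}$. Let $u$ be the last neighbor of $x_0$ on $L_0$. Let $v_1,\dots,v_{k+1}$ be the first $k+1$ vertices of $L_0$ after $u$ that have a neighbor in the stable set. Each of them has exactly one such neighbor; let $x_q$ be that of $v_{k+1}$. For $i\in[q]$, let $L_i'$ be the subpath of $L_i$ from the last neighbor of $x_{i-1}$ to the first neighbor of $x_i$. Exactly two edges join $L_i'$ to the stable set.

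Form a cycle by going from $x_0$ to $u$, along $L_0$ to $v_{k+1}$, to $x_q$, and then back through $L_q',x_{q-1},\dots,x_1,L_1'$ to $x_0$. The neighbors of $v_1,\dots,v_k$ in the stable set are among $x_1,\dots,x_q$. The $k$ edges joining them to these neighbors are chords of the cycle, and it has no other chord.
\end{proof}

\end{document}
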